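\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\frkk}{\mathfrak k}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\dM}{\mathrm d}
\newcommand{\tnu}{\widetilde\nu}

\begin{document}
\title{Integrating the string Lie 2-algebra $\R\to\g\oplus\g^*$\\ by a coboundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Sheng and Zhu that the string Lie
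2-algebra $\R\to\g\oplus\g^*$ integrates to a finite dimensional special Lie
2-group. The associator is the coboundary of an explicit 2-cochain, so no cocycle
has to be integrated, and the group need not be simply connected. We also give a
short verification of their semidirect product of a Lie group with a 2-term
representation up to homotopy.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a Lie group with finite dimensional Lie algebra $\g$. The duality
pairing makes $\g\ltimes\g^*$ a quadratic Lie algebra, and so defines a string Lie
2-algebra $\R\to\g\oplus\g^*$. The main theorem of Sheng and Zhu
\cite[Theorem 4.4]{sz} integrates it, for simply connected $G$, to a special Lie
2-group $G\times\g^*\times\R\rightrightarrows G\times\g^*$. The associator is
determined by a smooth map $F_2:G\times G\to\g$, and the problem is to produce
this map.

Their proof views the bracket of $\g$ as a 2-cocycle with values in $\g$. The
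corresponding extension of Lie algebras is integrated to an extension of Lie
groups, and the underlying principal bundle is trivialized to obtain a smooth
group cocycle. This is converted into a representation up to homotopy, to which
their semidirect product theorem \cite[Theorem 3.7]{sz} is applied. Van Est's
theorem \cite{vanest} could replace the first two steps, but it contains the same
difficulty. The later paper \cite{sz2} integrates general finite dimensional
semidirect products by means of Noohi's butterflies, arriving at a strict Lie
2-group for an equivalent Lie 2-algebra. The methods of \cite{henriques,bo} are
more general still and use spaces of simplices or paths.

For the theorem at hand one formula is enough:
\[
F_2(g,h)=\Ad_{h^{-1}}b(g)+b(h)-b(gh),
\]
where $b:G\to\g$ is the logarithm multiplied by a bump function. The resulting
associator is a coboundary, so the pentagon identity is automatic. One mixed
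second derivative shows that it differentiates to the string cocycle. This is the
whole proof; it is written out in Lemmas \ref{lem:special} and \ref{lem:key} and
Theorem \ref{thm:main}. It uses no extension theory, no integration theorem and
no topological hypothesis on $G$.

The formula exists because the string cocycle of $\g\ltimes\g^*$ is exact. This
fact is due to Neeb and Wagemann \cite{nw}, and Cornulier
\cite[Corollary 1.3]{cornulier} extended it to graded Lie algebras. That an exact
cocycle can be integrated by extending a primitive to the group is a standard
principle, and the shape of our 2-cochain already appears in
\cite[Lemma 4.7]{sz}, where it serves to compare two choices of $F_2$. What we add
is the use of these ingredients to construct $F_2$ itself, in a form for which the
unit and counit are identities. We are not aware of an earlier proof along these
lines.

Two points in \cite{sz} need correction. First, the string class and its integral
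are asserted there to be nonzero for semisimple $\g$, whereas both always vanish
(Proposition \ref{pro:exact} and Corollary \ref{cor:strict}). The integration
theorem does not depend on that assertion. Second, the unit and counit can both be
identities only if $F_2(g,g^{-1})=0$, which is not arranged in \cite{sz}. Our
$F_2$ has this property, and Proposition \ref{pro:all} accounts for all other
choices. We also reprove the semidirect product theorem
(Theorem \ref{thm:semidirect}), although our proof of the main theorem does not
use it. Statement numbers from \cite{sz} refer to the arXiv version of October 2009.

\section{The string Lie 2-algebra of $\g\oplus\g^*$}

In this section we fix conventions and recall why the string cocycle is exact.
Throughout, $(\ad_X^*\xi)(Y)=-\xi([X,Y])$ and $\Ad_g^*\xi=\xi\circ\Ad_{g^{-1}}$,
and $c.p.$ denotes the remaining terms of a cyclic sum.

A Lie algebra $\frkk$ with a 3-cocycle $\theta:\wedge^3\frkk\to\R$ determines a
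skeletal Lie 2-algebra $\R\xrightarrow{0}\frkk$, in which $l_2$ is the bracket of
$\frkk$, the action on $\R$ is trivial, and $l_3=\theta$ \cite{bc}. We take
$\frkk=\g\oplus\g^*$ with
\[
[X+\xi,Y+\eta]=[X,Y]+\ad_X^*\eta-\ad_Y^*\xi,\qquad
\langle X+\xi,Y+\eta\rangle=\eta(X)+\xi(Y).
\]

\begin{defi}
The {\bf string Lie 2-algebra} $\R\to\g\oplus\g^*$ is the skeletal Lie 2-algebra
determined by
\begin{equation}\label{eq:nu}
\tnu(A_1,A_2,A_3)=\langle[A_1,A_2],A_3\rangle=\xi_3([X_1,X_2])+c.p.,
\qquad A_j=X_j+\xi_j.
\end{equation}
\end{defi}

The right-hand side is the cocycle integrated in \cite{sz}. Other normalizations
of the pairing multiply it by a constant, and are handled by multiplying $F_2$ in
Section \ref{sec:int} by the same constant.

\begin{pro}[\cite{nw}]\label{pro:exact}
For every $\g$ we have $\tnu=d\omega$, where
$\omega(X+\xi,Y+\eta)=\eta(X)-\xi(Y)$.
\end{pro}

\begin{proof}
By definition $d\omega(A_1,A_2,A_3)$ is the cyclic sum of
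\[
-\omega([A_1,A_2],A_3)=-\xi_3([X_1,X_2])+\xi_2([X_3,X_1])+\xi_1([X_2,X_3]).
\]
This sum is $(-1+1+1)\,\tnu(A_1,A_2,A_3)$.
\end{proof}

\begin{rmk}
This contradicts \cite[Proposition 2.13]{sz}. The argument there identifies $\g^*$
with $\g$ by the Killing form, and then treats the $\g\times\g^*$ component of a
primitive of $\tnu$ as a 2-cochain on $\g$. But that component need not be
skew-symmetric. For $\omega$ it is the Killing form itself.
\end{rmk}

\section{Lie 2-groups and semidirect products}

We recall Lie 2-groups and describe two families of them. Only the first family
is needed for the main theorem. We write $\circ$ for vertical multiplication, and
a dot or juxtaposition for horizontal multiplication.

\begin{defi}[\cite{bl}]
A {\bf (semistrict) Lie 2-group} is a Lie groupoid with an object $1$, smooth
functors $(x,y)\mapsto xy$ and $x\mapsto\bar x=\inv(x)$, and smooth natural
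isomorphisms
\[
a_{x,y,z}:(xy)z\to x(yz),\quad l_x:1x\to x,\quad r_x:x1\to x,\quad
i_x:1\to x\bar x,\quad e_x:\bar xx\to1,
\]
satisfying the pentagon, triangle and zig-zag identities
\begin{align}
a_{x,y,zw}\circ a_{xy,z,w}
 &=(1_x\cdot a_{y,z,w})\circ a_{x,yz,w}\circ(a_{x,y,z}\cdot1_w),\tag{P}\\
(1_x\cdot l_y)\circ a_{x,1,y}&=r_x\cdot1_y,\tag{T}\\
(1_x\cdot e_x)\circ a_{x,\bar x,x}\circ(i_x\cdot1_x)&=r_x^{-1}\circ l_x,\tag{Z1}\\
(e_x\cdot1_{\bar x})\circ a_{\bar x,x,\bar x}^{-1}\circ(1_{\bar x}\cdot i_x)
 &=l_{\bar x}^{-1}\circ r_{\bar x}.\tag{Z2}
\end{align}
It is {\bf special} if the source and target maps agree and $l,r,i,e$ are
identities.
\end{defi}

We take $\inv$ to be covariant; composing it with inversion of arrows gives the
contravariant version. In our examples the last coordinate of an arrow $f$ is a
vector, which we call its {\em label} $|f|$. Arrows with the same source are equal
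exactly when their labels are equal, so each axiom is an equation between labels.

\subsection{Special Lie 2-groups}

Let $K$ be a Lie group. A cochain $K^n\to\R$ is {\em normalized} if it vanishes
whenever an argument is $1$. The group differential $\delta$ satisfies
$\delta^2=0$, and in low degrees it is
\begin{align*}
\delta\beta(x,y,z)&=\beta(y,z)-\beta(xy,z)+\beta(x,yz)-\beta(x,y),\\
\delta\Theta(x,y,z,w)&=\Theta(y,z,w)-\Theta(xy,z,w)+\Theta(x,yz,w)
 -\Theta(x,y,zw)+\Theta(x,y,z).
\end{align*}
For a smooth $\Theta:K^3\to\R$, let $C(K,\Theta)$ be the groupoid
$K\times\R\rightrightarrows K$ in which $(x,m)$ is an automorphism of $x$ and
composition adds labels. We equip it with
\[
(x,m)\cdot(y,n)=(xy,m+n),\quad \inv(x,m)=(x^{-1},-m),\quad
a_{x,y,z}=(xyz,\Theta(x,y,z)),
\]
and take $l,r,i,e$ to be identities. This is the usual construction
\cite[\S8.3]{bl}; we include the check because of its last condition.

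\begin{lem}\label{lem:special}
If $\Theta$ is normalized, $\delta\Theta=0$, and $\Theta(x,x^{-1},x)=0$ for all
$x$, then $C(K,\Theta)$ is a special Lie 2-group.
\end{lem}

\begin{proof}
Both multiplications add labels and $\inv$ negates them, so functoriality and
naturality follow from the commutativity of $\R$. The identities (P), (T), (Z1)
and (Z2) read $\delta\Theta=0$, $\Theta(x,1,y)=0$, $\Theta(x,x^{-1},x)=0$ and
$\Theta(x^{-1},x,x^{-1})=0$.
\end{proof}

\subsection{Semidirect products}

\begin{defi}[\cite{ac}]
A {\bf unital 2-term representation up to homotopy} of $G$ on a complex
$V_1\xrightarrow{\dM}V_0$ consists of chain maps $F_1(g)$ and linear maps
$F_2(g,h):V_0\to V_1$, smooth in $g,h\in G$, such that $F_1(1)=\Id$,
$F_2(1,g)=F_2(g,1)=0$, and
\begin{gather}
F_1(g)F_1(h)-F_1(gh)=
\begin{cases}\dM\,F_2(g,h)&\text{on }V_0,\\ F_2(g,h)\,\dM&\text{on }V_1,\end{cases}
\label{eq:R1}\\
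F_1(g)F_2(h,k)-F_2(gh,k)+F_2(g,hk)-F_2(g,h)F_1(k)=0.\label{eq:R2}
\end{gather}
\end{defi}

We abbreviate $F_1(g)v$ to $gv$, and write $x=(g,\xi)$, $y=(h,\eta)$,
$z=(k,\gamma)$ for points of $G\times V_0$. The next theorem is a smooth instance
of the semidirect product of categorical groups \cite{gi}; see \cite{jm} for a
simplicial version. Our proof, like that of \cite{sz}, is a verification. It is
shortened by using labels and by recognizing the unit as a value of the
associator.

\begin{thm}[{\cite[Theorem 3.7]{sz}}]\label{thm:semidirect}
Let $G\times V_0\times V_1\rightrightarrows G\times V_0$ be the groupoid with
arrows $(g,\xi,m):(g,\xi)\to(g,\xi+\dM m)$, whose composition adds labels. It is a
Lie 2-group with identity object $(1,0)$ and
\begin{gather*}
(g,\xi,m)\cdot(h,\eta,n)=(gh,\xi+g\eta,m+gn),\qquad
\inv(g,\xi,m)=(g^{-1},-g^{-1}\xi,-g^{-1}m),\\
|a_{x,y,z}|=F_2(g,h)\gamma,\qquad |i_x|=-F_2(g,g^{-1})\xi,
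\end{gather*}
where $l,r,e$ are identities.
\end{thm}

\begin{proof}
The product and $\inv$ are smooth functors because each $F_1(g)$ is a linear chain
map. The equations $1\cdot f=f=f\cdot1$ and $\inv(f)\cdot f=1$ hold strictly on
arrows, so $l,r,e$ are natural.

The $V_0$ components of $x(yz)$ and $(xy)z$ differ by $g(h\gamma)-(gh)\gamma$, so
$a$ has the correct target by \eqref{eq:R1}. For arrows out of $x,y,z$ with labels
$m,n,p$, naturality of $a$ says
\[
m+gn+(gh)p+F_2(g,h)(\gamma+\dM p)=F_2(g,h)\gamma+m+gn+g(hp),
\]
which is again \eqref{eq:R1}. Since $i_x=a_{x,\,(g^{-1},0),\,(1,-\xi)}$, the unit
is also a natural arrow $1\to x\bar x$.

If $\zeta$ is the $V_0$ component of $w$, the four axioms become
\begin{align*}
\text{(P)}\quad&F_2(g,h)(\gamma+k\zeta)+F_2(gh,k)\zeta
 =gF_2(h,k)\zeta+F_2(g,hk)\zeta+F_2(g,h)\gamma,\\
\text{(T)}\quad&F_2(g,1)\eta=0,\\
\text{(Z1)}\quad&F_2(g,g^{-1})\xi-F_2(g,g^{-1})\xi=0,\\
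\text{(Z2)}\quad&F_2(g^{-1},g)(g^{-1}\xi)-g^{-1}F_2(g,g^{-1})\xi=0.
\end{align*}
Here (P) is \eqref{eq:R2}, (T) is unitality, and (Z2) is \eqref{eq:R2} at
$(g^{-1},g,g^{-1})$ combined with unitality.
\end{proof}

\begin{rmk}
The condition $F_2(1,g)=F_2(g,1)=0$ is not listed in \cite[Definition 3.5]{sz},
but (T) shows that it is needed if $l$ and $r$ are identities. Without it, put
$u=F_2(1,1)$. Then \eqref{eq:R1} and \eqref{eq:R2} give $\dM u=0$, $u\dM=0$,
$F_2(g,1)=F_1(g)u$ and $F_2(1,g)=uF_1(g)$. The theorem remains true after
subtracting $u\xi$ from $|l_x|$ and from $|i_x|$. Indeed, targets and naturality
are unaffected, and the two sides of {\rm(T)}, {\rm(Z1)} and {\rm(Z2)} have the
common labels $0$, $-u\xi$ and $-u(g^{-1}\xi)$ respectively.
\end{rmk}

\section{Integrating the string Lie 2-algebra}\label{sec:int}

We first say what has to be constructed. For a smooth vector valued function $f$
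on the $n$-th power of a Lie group, put
\[
Df(A_1,\dots,A_n)=\sum_{\sigma\in S_n}\sgn(\sigma)\,
\partial_{t_1}\cdots\partial_{t_n}\big|_{t=0}\,
f\big(x_{\sigma(1)}(t_1),\dots,x_{\sigma(n)}(t_n)\big),
\]
where $x_j$ is a curve through $1$ with velocity $A_j$. Each argument is
differentiated once, so the choice of curves does not matter.

\begin{defi}[{\cite[Definition 4.1]{sz}}]
A special Lie 2-group $C(K,\Theta)$ {\bf integrates} the skeletal Lie 2-algebra
determined by $(\frkk,\theta)$ if $K$ has Lie algebra $\frkk$ and
$D\Theta=\theta$.
\end{defi}

From now on $K=G\ltimes\g^*$, with product
$(g,\xi)(h,\eta)=(gh,\xi+\Ad_g^*\eta)$ and Lie algebra $\g\oplus\g^*$. As before,
$x=(g,\xi)$, $y=(h,\eta)$ and $z=(k,\gamma)$.

Call a smooth map $F_2:G\times G\to\g=\Hom(\g^*,\R)$ {\em admissible} if it is
normalized, $DF_2(X,Y)=[X,Y]$, and
\begin{equation}\label{eq:cocycle}
F_2(h,k)-F_2(gh,k)+F_2(g,hk)-\Ad_{k^{-1}}F_2(g,h)=0.
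\end{equation}
Equation \eqref{eq:cocycle} is \eqref{eq:R2} for the complex
$\R\xrightarrow{0}\g^*$ with the trivial and coadjoint actions. The admissible
maps are exactly those used in \cite{sz}, where one works with
$\overline{F_2}(g,h)=\Ad_{gh}F_2(g,h)$. Indeed, applying $\Ad_{ghk}$ turns
\eqref{eq:cocycle} into the usual 2-cocycle equation for $\overline{F_2}$, and
$D\overline{F_2}=DF_2$ because $F_2$ is normalized.

\begin{lem}\label{lem:key}
Let $b:G\to\g$ be smooth, with $b(1)=0$ and $d_1b=\Id$. Put
\begin{equation}\label{eq:Fb}
F_b(g,h)=\Ad_{h^{-1}}b(g)+b(h)-b(gh),\qquad
\Theta_b(x,y,z)=\gamma\big(F_b(g,h)\big).
\end{equation}
Then $\Theta_b$ is a normalized coboundary, $D\Theta_b=\tnu$, and $F_b$ is
admissible.
\end{lem}

\begin{proof}
Since $b(1)=0$, both $F_b$ and $\Theta_b$ are normalized. For
$\beta(x,y)=\eta(b(g))$ we have
\[
\delta\beta(x,y,z)=\gamma(b(h))-\gamma(b(gh))+(\eta+\Ad_h^*\gamma)(b(g))-\eta(b(g))
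=\Theta_b(x,y,z).
\]
Hence $\delta\Theta_b=0$. Evaluating this at $(g,0),(h,0),(k,0),(1,\zeta)$ for all
$\zeta\in\g^*$ gives \eqref{eq:cocycle}.

Let $X^L$ denote the left invariant vector field of $X\in\g$. Then
\[
\partial_s\partial_t\big|_{s=t=0}F_b(\exp sX,\exp tY)=[X,Y]-(X^LY^Lb)(1).
\]
Antisymmetrizing in $X$ and $Y$ gives
\[
DF_b(X,Y)=2[X,Y]-d_1b([X,Y])=[X,Y].
\]
Finally, along the curves $(\exp tX_j,t\xi_j)$ we obtain
\[
D\Theta_b(A_1,A_2,A_3)=\xi_3\big(DF_b(X_1,X_2)\big)+c.p.=\tnu(A_1,A_2,A_3).
\qedhere
\]
\end{proof}

\begin{thm}[{\cite[Theorem 4.4]{sz}, for arbitrary $G$}]\label{thm:main}
Let $G$ be any Lie group with Lie algebra $\g$. There is an admissible map $F_2$
such that the string Lie 2-algebra $\R\to\g\oplus\g^*$ is integrated by the special
Lie 2-group
\[
G\times\g^*\times\R\rightrightarrows G\times\g^*
\]
with identity object $(1,0)$ and structure maps
\begin{align*}
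s(g,\xi,m)=t(g,\xi,m)&=(g,\xi),\\
(g,\xi,n)\circ(g,\xi,m)&=(g,\xi,m+n),\\
(g,\xi,m)\cdot(h,\eta,n)&=(gh,\ \xi+\Ad_g^*\eta,\ m+n),\\
\inv(g,\xi,m)&=(g^{-1},\ -\Ad_{g^{-1}}^*\xi,\ -m),\\
a_{(g,\xi),(h,\eta),(k,\gamma)}
 &=\big(ghk,\ \xi+\Ad_g^*\eta+\Ad_{gh}^*\gamma,\ \gamma(F_2(g,h))\big),
\end{align*}
where $l,r,i,e$ are identities.
\end{thm}

\begin{proof}
Choose an open ball $B\subset\g$ centred at $0$ on which $\exp$ is a
diffeomorphism onto its image. Choose an even smooth function $\chi$ with compact
support in $B$ that equals $1$ near $0$. Define
\[
b(\exp X)=\chi(X)X\quad(X\in B),\qquad b=0\ \text{ outside }\exp B.
\]
Then $b$ is smooth, $b(1)=0$ and $d_1b=\Id$. Take $F_2=F_b$, so that the structure
in the statement is $C(K,\Theta_b)$. Since $\Ad_gb(g)=b(g)=-b(g^{-1})$, we have
$F_b(g,g^{-1})=0$, and therefore $\Theta_b(x,x^{-1},x)=0$. Lemmas
\ref{lem:special} and \ref{lem:key} now give the theorem.
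\end{proof}

\begin{cor}\label{cor:strict}
The class of $\Theta_b$ in smooth group cohomology is zero. The Lie 2-group of
Theorem \ref{thm:main} is isomorphic to the strict Lie 2-group $C(K,0)$, through a
smooth weak monoidal functor whose underlying functor is the identity.
\end{cor}

\begin{proof}
Take $(xy,\beta(x,y))$ as the constraint comparing the two products. Its unit
axioms hold because $\beta$ is normalized, and its associativity axiom is
$\Theta_b=\delta\beta$.
\end{proof}

The main theorem is now proved. The following supplement shows that formula
\eqref{eq:Fb} produces every $F_2$ allowed in \cite{sz}. It is the only place where
we use an integration theorem, namely Lie's second theorem: a homomorphism out of
the Lie algebra of a connected, simply connected Lie group integrates to a
homomorphism of Lie groups.

\begin{pro}\label{pro:all}
If $G$ is connected and simply connected, then every admissible $F_2$ equals $F_b$
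for some $b$ as in Lemma \ref{lem:key}.
\end{pro}

\begin{proof}
By \eqref{eq:cocycle} and normalization, $E=G\times\g$ is a Lie group under
\[
(g,U)(h,V)=\big(gh,\ \Ad_{h^{-1}}U+V+F_2(g,h)\big).
\]
Antisymmetrizing the bilinear term of this product at the identity gives the
bracket
\[
[(X,U),(Y,V)]=\big([X,Y],\ [U,Y]+[X,V]+DF_2(X,Y)\big).
\]
As $DF_2(X,Y)=[X,Y]$, the map $X\mapsto(X,-X)$ is a homomorphism of Lie algebras.
It integrates to a homomorphism $G\to E$ of the form $g\mapsto(g,-b(g))$, with
$b(1)=0$ and $d_1b=\Id$. The homomorphism property is exactly $F_2=F_b$.
\end{proof}

\begin{rmk}
For simply connected $G$, every admissible $F_2$ therefore gives an exact
3-cocycle with derivative $\tnu$, contrary to the non-exactness stated in
\cite[Corollary 4.5]{sz}. By Theorem \ref{thm:semidirect}, every such $F_2$ also
gives a Lie 2-group with the structure maps displayed in Theorem \ref{thm:main}
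and with $|i_x|=-\xi(F_2(g,g^{-1}))$. If $l,r,e$ are identities, {\rm(Z1)} forces
this value of $|i_x|$, so the Lie 2-group is special precisely when
$F_2(g,g^{-1})=0$ for all $g$. This is a real restriction: for $G=\R$ and
$b(t)=t+t^2$ we get $F_b(t,-t)=2t^2$.
\end{rmk}

\begin{rmk}
The bump function can often be avoided, since besides $b(1)=0$ and $d_1b=\Id$ we
used only $b(g^{-1})=-\Ad_gb(g)$. If $\exp$ is a diffeomorphism, one may take
$b=\log$. For the group $SU(2)$ of unit quaternions, $b(g)=\operatorname{Im}g$
gives the polynomial cocycle
\[
F_2(g,h)=\bar h\,(\operatorname{Im}g)\,h+\operatorname{Im}h-\operatorname{Im}(gh).
\]
\end{rmk}

\end{document}
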